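\documentclass[11pt]{amsart}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\DS}{\displaystyle}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\del}{{\delta}}
\newcommand{\sig}{{\sigma}}
\newcommand{\al}{{\alpha}}
\newcommand{\be}{{\beta}}
\newcommand{\ka}{{\kappa}}
\newcommand{\la}{{\lambda}}
\DeclareMathOperator{\Var}{Var}
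\DeclareMathOperator{\re}{Re}

\title[A short proof of CLT and ASIP rates]{A short proof of the CLT and ASIP rates for sequences of expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dolgopyat and Hafouta obtained optimal non-uniform and Wasserstein rates in the CLT, as well as rates in the almost sure invariance principle, for Birkhoff sums along a sequence of expanding maps. The variance may diverge arbitrarily slowly. We give a short self-contained proof of these theorems under the same assumptions. An induction shows that the moment generating function has no zeros in a fixed disc, the Cauchy--Schwarz inequality bounds it on the real axis, and Carath\'eodory's inequality then bounds all the cumulants in terms of the variance. As a byproduct, the polynomial weights in the Berry--Esseen theorem are replaced by an exponential one.
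\end{abstract}

\maketitle

\section{Introduction}
\subsection{Sequential dynamical systems}
When the law of motion changes with time, the iterates of one map give way to compositions $T_0^j=T_{j-1}\circ\cdots\circ T_0$, and ergodic sums to the sums $S_n=\sum_{j<n}f_j\circ T_0^j$. For expanding maps, correlations still decay exponentially. What is lost is the dichotomy between bounded and linearly growing variance: $\sig_n^2=\Var(S_n)$ can tend to infinity as slowly as one likes. Error terms which count the number of summands are then useless, and everything has to be estimated in terms of $\sig_n$.

The central limit theorem (CLT) in this setting is due to Conze and Raugi \cite{CR}. The optimal rate $O(\sig_n^{-1})$ was found in \cite{Nonlin} for linearly growing variance. Under milder growth conditions, CLT rates appear in \cite{DMR} and an almost sure invariance principle (ASIP) in \cite{HNTV}. Building on their work on Markov chains \cite{DH0}, Dolgopyat and Hafouta \cite{DH} removed all growth conditions. They showed that for every $s\geq0$,
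\begin{equation}\label{Goal}
\sup_{t\in\bbR}(1+|t|^s)\left|\bbP\big((S_n-\bbE S_n)/\sig_n\leq t\big)-\Phi(t)\right|=O(\sig_n^{-1}),
\end{equation}
where $\Phi$ is the standard normal distribution function. They also proved the same rate in the Wasserstein distances, and an ASIP with error $o(\sig_n^{1/2+\ve})$.

Among later works, Demers and Liverani \cite{DL} treat a wider class of systems by means of complex cones, when $\sig_n\geq cn^{1/3}\ln n$. Hafouta and Lepp\"anen \cite{HL} use Stein's method to get rates in the second Wasserstein distance, with no growth condition in the case of bounded $\psi$-mixing sequences. We know of no earlier proof of \eqref{Goal} in the generality of \cite{DH} other than the original one.

\subsection{Our results}
We give a short proof of all three theorems of \cite{DH}.

The original proof of \eqref{Goal} runs as follows. A real Ruelle--Perron--Frobenius (RPF) theorem is proven with the Hilbert metric, and a complex one is derived from it by the implicit function theorem in spaces of sequences. High moments are compared with the variance by a martingale decomposition and an induction based on Burkholder's inequality. The time axis is then cut into blocks of bounded variance, and the derivatives of the pressure are estimated on each block with a lemma from \cite{DH0}. Finally, general theorems from \cite{H} convert these estimates into \eqref{Goal} and into Wasserstein rates.

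Our starting point is that the derivatives of $\Lambda_n(z)=\ln\bbE e^{z(S_n-\bbE S_n)}$ need not be estimated directly. Since $\re\Lambda_n(z)\leq\Lambda_n(\re z)$, Carath\'eodory's inequality controls all of them as soon as we know that, for some $r>0$ independent of $n$,
\begin{enumerate}
\item[(A)] $\bbE e^{zS_n}\neq0$ for complex $z$ with $|z|\leq r$;
\item[(B)] $\Lambda_n(t)\leq C(1+\sig_n^2)$ for \emph{real} $t$ with $|t|\leq r$.
\end{enumerate}
Statement (A) does not involve the variance, while (B) is just an upper bound for the mean of a positive function. Both come from one elementary product formula (Lemma \ref{Product}). Applied to the $f_j$ it gives (A). Applied to the squares of the associated martingale differences it gives (B). Thus the complex RPF theorem, the induction on moments and the blocks all disappear. Since the resulting bound holds in a complex disc, the results of \cite{H} are not needed either: Esseen's smoothing inequality is enough.

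The product formula also shows that conditioning on the future changes the generating function by a bounded factor. Hence the Wasserstein bound holds conditionally, and the ASIP follows from a quantile transformation. In \cite{DH} it is deduced from a non-stationary version \cite{DDH} of Gou\"ezel's theorem \cite{Go}.

Most of the individual tools are old. The martingale decomposition goes back to Gordin \cite{Gor}. Its sequential form, and the idea of treating the quadratic variation as another Birkhoff sum, are taken from \cite{CR,DH}. In the proof of (B), the product of mean one is McLeish's \cite{McL}, and the Cauchy--Schwarz step is familiar from exponential martingales \cite{Kaz}. Zero-free regions were used to prove CLTs in \cite{Bryc,MS}, and the inequality $\re\Lambda(z)\leq\Lambda(\re z)$ is a basic tool in \cite{LO,MS}. The passage from cumulants to tails is Cram\'er's method \cite{SS,DJS}. The passage from tails to couplings comes from \cite{KMT} (see also \cite{MZ}, and \cite{Jir} for a recent application to stationary sequences). Conditional quantile transformations were applied to expanding maps by Merlev\`ede and Rio \cite{MR}. Loss of memory is proven by a standard coupling argument, as in \cite{KKM}. Our contribution is the reduction of the problem to (A) and (B), and their derivation from a single lemma.

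\subsection{The layout of the paper}
The assumptions are listed in Section \ref{Sec Prelim} and the theorems in Section \ref{Sec Main}. Section \ref{Sec Mom}, which is the heart of the paper, proves (A), (B) and the cumulant bound. Section \ref{Sec Gauss} contains a classical lemma about one random variable, with its proof. The theorems are deduced in Section \ref{Sec Proofs}, and Appendix \ref{App} proves loss of memory. No result of \cite{DH} is used.

\section{Preliminaries}\label{Sec Prelim}
\subsection{Setup}
We work under the assumptions of \cite[\S2.1]{DH}, leaving out their density condition (V7), which we do not need. For $j\geq0$ let $(X_j,\cB_j,m_j)$ be a probability space. The norms $\|h\|_1$ and $\|h\|_\infty$ of a function on $X_j$ refer to $m_j$. Each space carries a variation $v_j:L^1(m_j)\to[0,\infty]$ with the following properties, all constants being independent of $j$:
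\begin{enumerate}
\item[(V1)] $v_j(th)=|t|v_j(h)$ for scalars $t$;
\item[(V2)] $v_j(g+h)\leq v_j(g)+v_j(h)$;
\item[(V3)] $\|h\|_\infty\leq\|h\|_1+Cv_j(h)$;
\item[(V4)] $v_j(\mathbf 1)\leq C$;
\item[(V5)] $v_j(gh)\leq C(\|g\|_\infty v_j(h)+\|h\|_\infty v_j(g))$;
\item[(V6)] if $h\geq c>0$ and $\|h\|_1+v_j(h)\leq L$ then $v_j(1/h)\leq C(c,L)$.
\end{enumerate}
As in \cite{DH}, the norm $\|h\|=\|h\|_1+v_j(h)$ is complete on the space $B_j$ of real functions of finite variation.

The maps $T_j:X_j\to X_{j+1}$ are measurable, and they satisfy $(T_j)_*m_j\ll m_{j+1}$ and $v_j(h\circ T_j)\leq Cv_{j+1}(h)$. Their transfer operators are defined by
$$
m_{j+1}(g\,\cL_jh)=m_j\big((g\circ T_j)h\big),\qquad g\in L^\infty(m_{j+1}),\ h\in L^1(m_j).
$$
Thus $\cL_j$ is positive, preserves integrals, and satisfies $\cL_j((g\circ T_j)h)=g\,\cL_jh$. We write $\cL_j^n=\cL_{j+n-1}\cdots\cL_j$ and assume the following.
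\begin{enumerate}
\item[(LY1)] The operators $\cL_j:B_j\to B_{j+1}$ are uniformly bounded.
\item[(LY2)] For some $\rho\in(0,1)$, $K\geq1$ and $N\in\bbN$, we have $v_{j+N}(\cL_j^Nh)\leq\rho v_j(h)+K\|h\|_1$ for all $j$ and $h\in B_j$.
\item[(SC)] Put $\cC_{j,a}=\{h\in B_j: h\geq0,\ v_j(h)\leq am_j(h)\}$. To each $a>0$ correspond $n(a)\geq1$ and $\al(a)>0$ such that $\cL_j^nh\geq\al(a)m_j(h)$ a.e. whenever $j\geq0$, $n\geq n(a)$ and $h\in\cC_{j,a}$.
\end{enumerate}

For $h\in B_j+iB_j$ set $\|h\|=\sup_\theta\|\re(e^{i\theta}h)\|$. This is a complete norm extending the norm of $B_j$. For real or complex functions, the assumptions give the following bounds, which we use without comment:
$$
\|h\|_\infty\leq C\|h\|,\qquad \|gh\|\leq C\|g\|\|h\|,\qquad \|h\circ T_j\|\leq C\|h\|,\qquad \|\cL_jh\|\leq C\|h\|.
$$

\subsection{The initial measure and loss of memory}
Fix a probability density $h_0\in B_0$, for instance $h_0=\mathbf 1$. All probabilities, expectations and $L^p$ norms of random variables refer to $\bbP=h_0\,dm_0$. The law of $T_0^j$ has density $h_j=\cL_0^jh_0$.

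Constants $C,c$ may change from line to line. In Lemma \ref{Memory}, Proposition \ref{Key} and Section \ref{Sec Mom}, the constants depend only on those in the above assumptions, on $\|h_0\|$, and on an upper bound for the norms of the observables. The next lemma is proven in Appendix \ref{App}.

\begin{lemma}\label{Memory}
There are $C,\al_0>0$, $\del\in(0,1)$ and $J\in\bbN$ such that:

(i) $\|h_j\|\leq C$ for all $j$, and $h_j\geq\al_0$ for $j\geq J$;

(ii) $\|\cL_j^ng\|\leq C\del^n\|g\|$ for all $j,n\geq0$ and all $g\in B_j+iB_j$ with $m_j(g)=0$.
\end{lemma}

The $\sig$-algebras $\cA_n=(T_0^n)^{-1}\cB_n$ decrease with $n$. By duality, for bounded $Y$ and $n\geq J$,
\begin{equation}\label{Cond}
\bbE[Y|\cA_n]=\frac{\cL_0^n(Yh_0)}{h_n}\circ T_0^n.
\end{equation}

\section{Main results}\label{Sec Main}
For a sequence $g=(g_j)$ write $S_ng=\sum_{j=0}^{n-1}g_j\circ T_0^j$. Fix $f_j\in B_j$ with $\sup_j\|f_j\|<\infty$ and let
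$$
S_n=S_nf,\qquad \bar S_n=S_n-\bbE S_n,\qquad V_n=\sig_n^2=\Var(S_n),\qquad F_n(t)=\bbP(\bar S_n/\sig_n\leq t).
$$
Statements about $F_n$ concern those $n$ for which $\sig_n>0$.

\begin{theorem}\label{BE}
Suppose that $\sig_n\to\infty$.

(i) We have $\DS\sup_{t\in\bbR}e^{|t|}|F_n(t)-\Phi(t)|=O(\sig_n^{-1})$. In particular, \eqref{Goal} holds for every $s\geq0$.

(ii) $\|F_n-\Phi\|_{L^p(dx)}=O(\sig_n^{-1})$ for every $p\geq1$.

(iii) Let $s\geq1$. If $\psi:\bbR\to\bbR$ is absolutely continuous and $H_s(\psi)=\int\frac{|\psi'(x)|}{1+|x|^s}dx$ is finite, then
$$
\Big|\bbE\psi(\bar S_n/\sig_n)-\int\psi\,d\Phi\Big|\leq C_sH_s(\psi)\sig_n^{-1},
$$
where $C_s$ depends neither on $n$ nor on $\psi$.
\end{theorem}

Let $\cW_p(\mu,\nu)$ be the Wasserstein distance, that is, the infimum of $\|X-Y\|_{L^p}$ over all couplings $(X,Y)$ of $\mu$ and $\nu$.

\begin{theorem}\label{Wass}
$\cW_p(dF_n,d\Phi)=O(\sig_n^{-1})$ for every $1\leq p<\infty$.
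\end{theorem}

Both theorems rest on the following bound for the cumulants.

\begin{proposition}\label{Key}
There are $r,C>0$ such that for every $n$, the function $\Lambda_n(z)=\ln\bbE e^{z\bar S_n}$ has an analytic branch on $\{|z|\leq r\}$ with $\Lambda_n(0)=0$, and
\begin{equation}\label{Cumulants}
|\Lambda_n^{(k)}(0)|\leq C\,k!\,r^{-k}(1+\sig_n^2),\qquad k\geq1.
\end{equation}
Consequently,
\begin{equation}\label{Derivative}
|\Lambda_n'(z)-\sig_n^2z|\leq C(1+\sig_n^2)|z|^2\quad\text{for }|z|\leq r/2,
\end{equation}
\begin{equation}\label{Moments}
\|\bar S_n\|_{L^p}\leq C_p(1+\sig_n)\quad\text{for }1\leq p<\infty.
\end{equation}
\end{proposition}

Since we may replace $f_0,\dots,f_{j-1}$ by zero, the proposition holds with the same constants for sums starting at any time $j$. The last theorem is the ASIP. As in \cite{DH}, a normal random variable is allowed to have variance zero.

\begin{theorem}\label{ASIP}
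Suppose that $\sig_n\to\infty$. On an extension of $(X_0,\cB_0,\bbP)$ there are independent centered normal random variables $Z_j$ such that:

(i) $\big|\bar S_n-\sum_{j=1}^nZ_j\big|=o(V_n^{1/4+\ve})$ a.s., for every $\ve>0$;

(ii) $\big\|\bar S_n-\sum_{j=1}^nZ_j\big\|_{L^2}=O(V_n^{1/4})$;

(iii) $\Var\big(\sum_{j=1}^nZ_j\big)-V_n=O(V_n^{1/2})$.
\end{theorem}

\begin{remark}
The above four statements contain those with the same numbers in \cite{DH}. There the weights in Theorem \ref{BE}(i) are polynomial, and the exponents in Theorem \ref{ASIP}(ii),(iii) are larger by $\ve$.
\end{remark}

\section{Exponential moment estimates}\label{Sec Mom}
\subsection{A product formula}

\begin{lemma}\label{Product}
For every $L>0$ there are $r,C>0$ with the following property. If $g_j\in B_j$, $\sup_j\|g_j\|\leq L$ and $z$ is a complex number with $|z|\leq r$, then for all $n$,
\begin{equation}\label{Two bounds}
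0<\big|\bbE e^{zS_ng}\big|\leq\exp\Big(C|z|\sum_{j<n}\|g_j\|_1\Big).
\end{equation}
Moreover, for $n\geq J$,
\begin{equation}\label{Ratio}
\left|\frac{\bbE[e^{zS_ng}|\cA_n]}{\bbE e^{zS_ng}}-1\right|\leq\frac12\quad\text{a.s.}
\end{equation}
\end{lemma}

Estimate \eqref{Ratio} is needed only for the ASIP.

\begin{proof}
Let $|z|\leq r\leq1$ and $d_j=e^{zg_j}-1$. The exponential series gives $\|d_j\|\leq C|z|$, and also $|d_j|\leq C|z||g_j|$ pointwise. Starting from $q_0=h_0$, define
$$
\la_j=m_j(e^{zg_j}q_j),\qquad q_{j+1}=\la_j^{-1}\cL_j(e^{zg_j}q_j),
$$
so that $m_j(q_j)=1$. We show by induction that, for small $r$, all the $q_j$ are well defined and satisfy $\|q_j-h_j\|\leq1$.

Suppose that this is so for $j\leq n$. For these $j$ we have $\|q_j\|\leq C$, and hence
\begin{equation}\label{Lambda}
|\la_j-1|=|m_j(d_jq_j)|\leq C_1|z|\|g_j\|_1\leq\tfrac12,
\end{equation}
provided that $C_1Lr\leq\frac12$. Thus $q_{n+1}$ is defined. The functions
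$$
\Delta_j=q_{j+1}-\cL_jq_j=\la_j^{-1}\cL_j\big((d_j+1-\la_j)q_j\big),\qquad j\leq n,
$$
have integral zero and norm at most $C|z|$. So by Lemma \ref{Memory}(ii),
\begin{equation}\label{Close}
\|q_{n+1}-h_{n+1}\|=\Big\|\sum_{j=0}^n\cL_{j+1}^{n-j}\Delta_j\Big\|\leq C_2|z|.
\end{equation}
Neither $C_1$ nor $C_2$ depends on $n$ or $r$. The induction is therefore complete if also $C_2r\leq1$.

Since $\cL_0^{n+1}(e^{zS_{n+1}g}h_0)=\cL_n\big(e^{zg_n}\cL_0^n(e^{zS_ng}h_0)\big)$, we have
$$
\cL_0^n(e^{zS_ng}h_0)=\la_0\cdots\la_{n-1}\,q_n,\qquad\text{and so}\qquad \bbE e^{zS_ng}=\la_0\cdots\la_{n-1}.
$$
Now \eqref{Two bounds} follows from \eqref{Lambda}. By \eqref{Cond}, the ratio in \eqref{Ratio} equals $(q_n/h_n)\circ T_0^n$. As $h_n\geq\al_0$, we get \eqref{Ratio} from \eqref{Close} after decreasing $r$.
\end{proof}

\subsection{A martingale approximation}

\begin{lemma}\label{Mart}
There are $M_j\in B_j$ with $\|M_j\|\leq C$, vanishing for $j<J$, such that the random variables $\xi_j=M_j\circ T_0^j$ satisfy $\bbE[\xi_j|\cA_{j+1}]=0$, and $|\bar S_n-S_nM|\leq C$ a.s. for all $n$.
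\end{lemma}

\begin{proof}
Let $\bar f_j=f_j-m_j(f_jh_j)$ and $w_n=\sum_{j<n}\cL_j^{n-j}(\bar f_jh_j)$. By Lemma \ref{Memory}, $\|w_n\|\leq C$. By (V6), the functions $u_n=w_n/h_n$, $n\geq J$, also have bounded norms. For $j\geq J$ put
$$
M_j=\bar f_j+u_j-u_{j+1}\circ T_j.
$$
Then $\cL_j(M_jh_j)=\cL_j(\bar f_jh_j+w_j)-w_{j+1}=0$, which by \eqref{Cond} means that $\bbE[\xi_j|\cA_{j+1}]=0$. The bound on $\bar S_n-S_nM$ follows by telescoping.
\end{proof}

The $\xi_j$ are orthogonal, so $b_n=\|S_nM\|_{L^2}$ satisfies
\begin{equation}\label{bn}
|b_n-\sig_n|\leq C\qquad\text{and}\qquad b_n^2=\sum_{j<n}m_j(M_j^2h_j)\geq\al_0\sum_{j<n}\|M_j^2\|_1.
\end{equation}

\subsection{Proof of Proposition \ref{Key}}
Let $r$ be small. By \eqref{Two bounds} with $g_j=f_j$, the entire function $\bbE e^{z\bar S_n}$ has no zeros in $\{|z|\leq r\}$, so $\Lambda_n$ is analytic there. This is (A).

To prove (B), let $t\in[-r,r]$. Conditioning successively on $\cA_1,\cA_2,\dots,\cA_n$ we get
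$$
\bbE\prod_{j<n}(1+2t\xi_j)=1.
$$
We may assume that $|2t\xi_j|\leq\frac12$. Since $e^x\leq(1+x)e^{x^2}$ for $|x|\leq\frac12$, the Cauchy--Schwarz inequality yields
$$
\bbE e^{tS_nM}\leq\bbE\Big[\prod_{j<n}(1+2t\xi_j)^{1/2}\cdot e^{2t^2S_n(M^2)}\Big]\leq\Big(\bbE e^{4t^2S_n(M^2)}\Big)^{1/2}\leq e^{Ct^2b_n^2}.
$$
The last step is \eqref{Two bounds} with $g_j=M_j^2$ and $z=4t^2$, followed by \eqref{bn}. Recall that $\bar S_n-S_nM$ and $b_n-\sig_n$ are bounded. Hence for $|z|\leq r$,
$$
\re\Lambda_n(z)=\ln\big|\bbE e^{z\bar S_n}\big|\leq\ln\bbE e^{(\re z)\bar S_n}\leq A:=C(1+\sig_n^2).
$$

It remains to apply Carath\'eodory's argument. Write $\Lambda_n(z)=\sum_{k\geq1}c_kz^k$. The function $A-\re\Lambda_n(re^{i\theta})$ is non-negative and has mean value $A$, so for $k\geq1$,
$$
|c_k|r^k=\Big|\frac1\pi\int_0^{2\pi}\big(A-\re\Lambda_n(re^{i\theta})\big)e^{-ik\theta}d\theta\Big|\leq2A.
$$
This is \eqref{Cumulants}. As $c_1=0$ and $c_2=\sig_n^2/2$, summing the series gives \eqref{Derivative}. It also gives $\Lambda_n(t)\leq C$ for $t=\pm r/(2+2\sig_n)$, which implies \eqref{Moments}. \qed

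\section{Gaussian approximation}\label{Sec Gauss}
We will use Esseen's smoothing inequality \cite[Ch.~V, \S1]{Pet}: if a distribution function $F$ has characteristic function $\hat F$, then for all $\tau>0$,
\begin{equation}\label{Esseen}
\sup|F-\Phi|\leq C\int_{-\tau}^{\tau}\frac{|\hat F(s)-e^{-s^2/2}|}{|s|}\,ds+\frac C\tau,
\end{equation}
where $C$ is an absolute constant. Let $F^{-1}(u)=\inf\{x:F(x)\geq u\}$. If $G$ is standard normal, then $F^{-1}(\Phi(G))$ has distribution function $F$.

\begin{lemma}\label{Gauss}
Let $W$ be a bounded random variable with distribution function $F$, and let $\ka,\sig\geq1$. Suppose that for $|z|<\sig/\ka$,
\begin{equation}\label{Hyp}
\bbE e^{zW}=e^{z^2/2+R(z)},\qquad\text{with $R$ analytic,}\quad R(0)=0,\quad |R'(z)|\leq\frac{\ka(1+|z|^2)}{\sig}.
\end{equation}
There are $\sig_*,C$ depending only on $\ka$, and $C_p$ depending only on $\ka$ and $p$, such that if $\sig\geq\sig_*$ then:

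(i) $|F(t)-\Phi(t)|\leq Ce^{-|t|}/\sig$ for all $t\in\bbR$;

(ii) $\|F^{-1}(\Phi(G))-G\|_{L^p}\leq C_p/\sig$ for all $1\leq p<\infty$.
\end{lemma}

\begin{proof}
Throughout, $\sig$ is large in terms of $\ka$. Both parts will follow from the estimate
\begin{equation}\label{Cramer}
|F(t)-\Phi(t)|\leq C(1+t^2)e^{-t^2/2}/\sig,\qquad |t|\leq\sig^{1/3}.
\end{equation}
Since $-W$ also satisfies \eqref{Hyp}, and $\Phi$ and the bounds are continuous, it is enough to prove \eqref{Cramer} and (i) for $t\geq0$.

Let $0\leq t\leq\sig^{1/3}$, and let $F^{(t)}$ be the distribution function of $W-t$ under the measure $e^{tW}d\bbP/\bbE e^{tW}$. Its characteristic function is $e^{-s^2/2+w(s)}$, where $w(s)=R(t+is)-R(t)$. For $|s|\leq\tau:=\sig/(4\ka)$ we have
$$
|w(s)|\leq\ka|s|(1+t^2+s^2)/\sig\leq|s|+s^2/4.
$$
Using $|e^w-1|\leq|w|e^{|w|}$ in \eqref{Esseen}, we obtain
$$
\sup|F^{(t)}-\Phi|\leq\frac C\sig\int_\bbR(1+t^2+s^2)e^{|s|-s^2/4}ds+\frac C\sig\leq\frac{C(1+t^2)}\sig.
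$$
Put $I'=\int_{(0,\infty)}e^{-ty}dF^{(t)}(y)$ and $I=\int_0^\infty e^{-ty}d\Phi(y)$. Undoing the change of measure gives
$$
1-F(t)=e^{-t^2/2}e^{R(t)}I',\qquad 1-\Phi(t)=e^{-t^2/2}I.
$$
Integration by parts shows that $|I'-I|\leq2\sup|F^{(t)}-\Phi|$. Also $tI\leq1$ and $|R(t)|\leq\ka t(1+t^2)/\sig\leq2\ka$. Therefore
$$
|e^{R(t)}I'-I|\leq C|I'-I|+C|R(t)|I\leq C(1+t^2)/\sig,
$$
which proves \eqref{Cramer}.

(i) For $t\leq\sig^{1/3}$ use \eqref{Cramer}. By \eqref{Hyp} we have $\bbE e^{\pm2W}\leq C$. So for $t>\sig^{1/3}$, both $1-F(t)$ and $1-\Phi(t)$ are at most $Ce^{-2t}\leq Ce^{-t}/\sig$.

(ii) Let $|x|\leq\sig^{1/4}$ and $\eta=D(1+x^2)/\sig$, with $D$ to be chosen. If $\sig$ is large in terms of $D$, then every $y\in[x-\eta,x+\eta]$ satisfies $|y^2-x^2|\leq2$ and $|y|\leq\sig^{1/3}$. Hence, by \eqref{Cramer},
$$
|\Phi(x\pm\eta)-\Phi(x)|\geq c\eta e^{-x^2/2},\qquad |F(x\pm\eta)-\Phi(x\pm\eta)|\leq CD^{-1}\eta e^{-x^2/2},
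$$
where $c,C>0$ do not depend on $D$. Taking $D=2C/c$ we get $F(x-\eta)<\Phi(x)<F(x+\eta)$, and so $|F^{-1}(\Phi(x))-x|\leq\eta$. It follows that
$$
\|F^{-1}(\Phi(G))-G\|_{L^p}\leq\frac D\sig\|1+G^2\|_{L^p}+\big(\|W\|_{L^{2p}}+\|G\|_{L^{2p}}\big)\,\bbP(|G|>\sig^{1/4})^{1/(2p)}.
$$
Since $\bbE e^{\pm2W}\leq C$, the right hand side is at most $C_p/\sig$.
\end{proof}

\section{Proof of the main results}\label{Sec Proofs}
\subsection{Proof of Theorems \ref{BE} and \ref{Wass}}\label{SS BE}
Let $\sig_n\geq1$ and $R(z)=\Lambda_n(z/\sig_n)-z^2/2$. By \eqref{Derivative} we have $|R'(z)|\leq C|z|^2/\sig_n$ for $|z|\leq r\sig_n/2$. Thus $W=\bar S_n/\sig_n$ satisfies \eqref{Hyp} with $\sig=\sig_n$ and with $\ka$ independent of $n$. Lemma \ref{Gauss} now gives Theorem \ref{BE}(i) and Theorem \ref{Wass} for all $n$ with $\sig_n\geq\sig_*$.

The remaining $n$ affect only the constants. In Theorem \ref{BE} there are finitely many of them, and each $S_n$ is bounded. In Theorem \ref{Wass} they satisfy $\cW_p(dF_n,d\Phi)\leq\|\bar S_n\|_{L^p}/\sig_n+\|G\|_{L^p}\leq C_p/\sig_n$, by \eqref{Moments}.

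Part (ii) of Theorem \ref{BE} is obtained by integrating part (i). Part (iii) follows from part (i) and the identity
$$
\bbE\psi(\bar S_n/\sig_n)-\int\psi\,d\Phi=\int\psi'(x)\big(\Phi(x)-F_n(x)\big)dx.
$$
To check it, write $\psi(y)=\psi(0)+\int_0^y\psi'$ and apply Fubini's theorem. This is legitimate because $H_s(\psi)<\infty$ and the tails of both laws decay faster than any power. \qed

\subsection{Proof of Theorem \ref{ASIP}}
By \eqref{bn}, the sequence $b_n^2$ is non-decreasing, tends to infinity and has bounded increments. Let
$$
n_k=\min\{n:b_n\geq k\},\qquad Y_k=\sum_{n_k\leq j<n_{k+1}}\xi_j,\qquad s_k^2=\Var(Y_k).
$$
Then $b_{n_k}^2=k^2+O(1)$ and $s_k^2=2k+O(1)$. We consider only $k\geq k_0$, where $k_0$ is large. In particular $J\leq n_k<n_{k+1}$.

\smallskip
\emph{Step 1: the conditional laws.} We have $Y_k=S_{n_{k+1}}g$, where $g_j=M_j$ for $j\geq n_k$ and $g_j=0$ otherwise. So Proposition \ref{Key} and Lemma \ref{Product} apply to $Y_k$, with constants $r,C$ independent of $k$. Let $\tilde F_k$ be the regular conditional distribution function of $Y_k/s_k$ given $\cA_{n_{k+1}}$. Apply \eqref{Ratio} to a countable dense set of $z$ and use continuity in $z$. We find that almost surely
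$$
\int e^{zs_ky}\,d\tilde F_k(y)=e^{\gamma(z)}\,\bbE e^{zY_k}\quad\text{for all }|z|\leq r,
$$
where $\gamma$ is a random analytic function with $\gamma(0)=0$ and $|\gamma|\leq1$. By Cauchy's estimate, $|\gamma'(z)|\leq2/r$ for $|z|\leq r/2$. Compared with \S\ref{SS BE}, the function $R$ only acquires the extra term $\gamma(z/s_k)$, whose derivative is $O(1/s_k)$. Hence $\tilde F_k$ almost surely satisfies \eqref{Hyp} with $\sig=s_k$ and a non-random $\ka$ independent of $k$.

\smallskip
\emph{Step 2: the coupling.} We recall the distributional transform \cite[Proposition 2.1]{Rus}. If $W$ has distribution function $F$, and $U$ is uniform on $[0,1]$ and independent of $W$, then $U'=(1-U)F(W-)+UF(W)$ is uniform on $[0,1]$ and $W=F^{-1}(U')$ a.s.

Extend the space by independent uniform variables $U_k$, independent of $\cB_0$, and define
$$
G_k=\Phi^{-1}\Big((1-U_k)\tilde F_k\big((Y_k/s_k)-\big)+U_k\tilde F_k(Y_k/s_k)\Big).
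$$
Let $\cF_k$ be generated by $\cA_{n_k}$ and $U_k,U_{k+1},\dots$. These $\sig$-algebras decrease, and $Y_k,G_k$ are $\cF_k$-measurable. Apply the distributional transform conditionally on $\cF_{k+1}$. It shows that $G_k$ is standard normal and independent of $\cF_{k+1}$, and that $Y_k=s_k\tilde F_k^{-1}(\Phi(G_k))$. In particular, the $G_k$ are independent. By Lemma \ref{Mart}, Step 1 and Lemma \ref{Gauss}(ii), the differences $D_k=Y_k-s_kG_k$ satisfy
\begin{equation}\label{Dk}
\bbE[D_k|\cF_{k+1}]=0,\qquad \bbE[D_k^2|\cF_{k+1}]\leq C.
\end{equation}
Set $Z_{n_{k+1}}=s_kG_k$ for $k\geq k_0$, and $Z_j=0$ for all other $j$.

\smallskip
\emph{Step 3: the error.} Let $n_k\leq n<n_{k+1}$. Then $\sig_n=k+O(1)$, so
$$
\Var\Big(\sum_{j\leq n}Z_j\Big)=b_{n_k}^2-b_{n_{k_0}}^2=k^2+O(1)=V_n+O(\sig_n),
$$
which is (iii). Next, let $E_k=\sum_{k_0\leq i<k}D_i$ and $Y_k^*=\max_{n_k\leq l\leq n_{k+1}}|S_lM-S_{n_k}M|$. By Lemma \ref{Mart},
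\begin{equation}\label{Error}
\Big|\bar S_n-\sum_{j\leq n}Z_j\Big|\leq C+|E_k|+Y_k^*.
\end{equation}
Read backwards, any finite stretch of $(\xi_j)$ or of $(D_i)$ is a martingale difference sequence. Each forward partial sum is the difference of two backward ones. So by Doob's inequality, for $p\geq2$ the $L^p$ norm of the maximal forward partial sum is at most four times that of the whole sum. Together with \eqref{Moments} and \eqref{Dk}, this gives
$$
\|Y_k^*\|_{L^p}\leq C_p\,k^{1/2},\qquad \Big\|\max_{k_0\leq k\leq2^\ell}|E_k|\Big\|_{L^2}\leq C\,2^{\ell/2}.
$$
Since $k^{1/2}\sim V_n^{1/4}$, part (ii) follows from \eqref{Error}. Finally, given $\ve>0$, take $p>\max(2,1/\ve)$. By Markov's inequality, the probabilities $\bbP(Y_k^*>k^{1/2+\ve})$ are summable in $k$, and the probabilities $\bbP(\max_{k\leq2^\ell}|E_k|>2^{\ell(1/2+\ve)})$ are summable in $\ell$. By the Borel--Cantelli lemma, the right hand side of \eqref{Error} is almost surely $O(k^{1/2+\ve})=o(V_n^{1/4+\ve})$. This proves (i). \qed

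\appendix
\section{Proof of Lemma \ref{Memory}}\label{App}
The operators $\cL_j$ do not increase $L^1$ norms. Iterating (LY2), and using (LY1) for the remaining fewer than $N$ steps, we find a constant $A$ such that
\begin{equation}\label{LY}
\|\cL_j^ng\|\leq A\rho^{n/N}\|g\|+A\|g\|_1,\qquad g\in B_j,\quad j,n\geq0.
\end{equation}
This bounds $\|h_j\|$. The lower bound in (i) is (SC), applied to $h_0\in\cC_{0,\|h_0\|}$.

To prove (ii), let $\bar v=\sup_jv_j(\mathbf 1)$, $a=2(1+A+\bar v)$ and $\be=\min(\al(a),\frac12)$. Fix $\ell\geq n(a)$ with $A\rho^{\ell/N}(1+a)\leq1$. Suppose that $h\in\cC_{j,a}$ has integral $c$, so that $\|h\|\leq(1+a)c$. Then $\cL_j^\ell h-\be c$ has integral $(1-\be)c$ and is non-negative by (SC). By \eqref{LY}, its variation is at most $(1+A+\bar v)c\leq a(1-\be)c$. Thus it belongs to $\cC_{j+\ell,a}$.

Consequently, if $g$ is the difference of two elements of $\cC_{j,a}$ with integral $c$, then $\cL_j^\ell g$ is the difference of two elements of $\cC_{j+\ell,a}$ with integral $(1-\be)c$. Every $g\in B_j$ with $m_j(g)=0$ is such a difference, namely $g=(g+c)-c$ with $c=\|g\|_\infty+v_j(g)\leq C\|g\|$. By induction,
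$$
\|\cL_j^{k\ell}g\|\leq2(1+a)(1-\be)^kc,\qquad k\geq0.
$$
Together with \eqref{LY}, this gives (ii) for real $g$, with $\del=(1-\be)^{1/\ell}$. For complex $g$, apply the real case to $\re(e^{i\theta}g)$. \qed

\begin{thebibliography}{99}

\bibitem{Bryc} W. Bryc, \emph{A remark on the connection between the large deviation principle and the central limit theorem}, Statist. Probab. Lett. 18 (1993).

\bibitem{CR} J.-P. Conze and A. Raugi, \emph{Limit theorems for sequential expanding dynamical systems on $[0,1]$}, Contemp. Math. 430 (2007).

\bibitem{DMR} J. Dedecker, F. Merlev\`ede and E. Rio, \emph{Rates of convergence in the central limit theorem for martingales in the non stationary setting}, arXiv:2101.06956.

\bibitem{DL} M. F. Demers and C. Liverani, \emph{Central limit theorem for sequential dynamical systems}, arXiv:2502.07765.

\bibitem{DH0} D. Dolgopyat and Y. Hafouta, \emph{A Berry--Esseen theorem and Edgeworth expansions for uniformly elliptic inhomogeneous Markov chains}, Probab. Theory Related Fields 186 (2023).

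\bibitem{DH} D. Dolgopyat and Y. Hafouta, \emph{Rates of convergence in CLT and ASIP for sequences of expanding maps}, arXiv:2401.08802. A later version of the CLT part is titled \emph{Berry Esseen theorems for sequences of expanding maps}. Our numbering refers to the former.

\bibitem{DJS} H. D\"oring, S. Jansen and K. Schubert, \emph{The method of cumulants for the normal approximation}, arXiv:2102.01459.

\bibitem{DDH} D. Dragi\v{c}evi\'c and Y. Hafouta, \emph{Almost sure invariance principle for random dynamical systems via Gou\"ezel's approach}, Nonlinearity 34 (2021).

\bibitem{Gor} M. I. Gordin, \emph{The central limit theorem for stationary processes}, Soviet Math. Dokl. 10 (1969).

\bibitem{Go} S. Gou\"ezel, \emph{Almost sure invariance principle for dynamical systems by spectral methods}, Ann. Probab. 38 (2010).

\bibitem{Nonlin} Y. Hafouta, \emph{Limit theorems for some time-dependent expanding dynamical systems}, Nonlinearity 33 (2020).

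\bibitem{H} Y. Hafouta, \emph{Non-uniform Berry--Esseen theorem and Edgeworth expansions with applications to transport distances for weakly dependent random variables}, preprint (2022).

\bibitem{HL} Y. Hafouta and J. Lepp\"anen, \emph{Optimal CLT error bounds in the second order Wasserstein metric via Stein's method for weakly dependent sequences}, arXiv:2610.30352.

\bibitem{HNTV} N. Haydn, M. Nicol, A. T\"or\"ok and S. Vaienti, \emph{Almost sure invariance principle for sequential and non-stationary dynamical systems}, Trans. Amer. Math. Soc. 369 (2017).

\bibitem{Jir} M. Jirak, \emph{Optimal Cram\'er-type moderate deviation principles, optimal transport and weak dependence}, arXiv:2612.02925.

\bibitem{Kaz} N. Kazamaki, \emph{Continuous exponential martingales and BMO}, Lecture Notes in Math. 1579, Springer, 1994.

\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady, \emph{An approximation of partial sums of independent RV's, and the sample DF. I}, Z. Wahrsch. Verw. Gebiete 32 (1975).

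\bibitem{KKM} A. Korepanov, Z. Kosloff and I. Melbourne, \emph{Explicit coupling argument for nonuniformly hyperbolic transformations}, arXiv:1602.03795.

\bibitem{LO} Yu. V. Linnik and I. V. Ostrovskii, \emph{Decomposition of random variables and vectors}, Amer. Math. Soc., 1977.

\bibitem{MZ} D. M. Mason and H. H. Zhou, \emph{Quantile coupling inequalities and their applications}, Probab. Surv. 9 (2012).

\bibitem{McL} D. L. McLeish, \emph{Dependent central limit theorems and invariance principles}, Ann. Probab. 2 (1974).

\bibitem{MR} F. Merlev\`ede and E. Rio, \emph{Strong approximation of partial sums under dependence conditions with application to dynamical systems}, arXiv:1103.3241.

\bibitem{MS} M. Michelen and J. Sahasrabudhe, \emph{Central limit theorems and the geometry of polynomials}, arXiv:1908.09020.

\bibitem{Pet} V. V. Petrov, \emph{Sums of independent random variables}, Springer, 1975.

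\bibitem{Rus} L. R\"uschendorf, \emph{On the distributional transform, Sklar's theorem, and the empirical copula process}, J. Statist. Plann. Inference 139 (2009).

\bibitem{SS} L. Saulis and V. A. Statulevi\v{c}ius, \emph{Limit theorems for large deviations}, Kluwer, 1991.

\end{thebibliography}

\end{document}
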